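\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{Im}}

\title{Optimal approximation of near identity maps\\ by autonomous flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let an analytic map be $\epsilon$-close to the identity in a complex
$\delta$-neighbourhood of a subset of $\C^d$. We prove that on this subset it
differs from the time-one map of an autonomous vector field of size at most
$2\epsilon$ by no more than $C_d\,\epsilon\,e^{-2\pi\delta/\epsilon}$. For
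$d\ge2$ this bound is optimal up to the value of $C_d$. The proof uses
interpolation of trajectories in complex time. We also show that the optimal
exponent for the Lagrange interpolating vector fields of Gelfreich and Vieiro
is $2\log(1+\sqrt2)$, and that a Taylor truncation of these fields attains the
exponent $2\pi$. For exact symplectic maps we obtain an adiabatic invariant
with the exponent~$2\pi$.
\end{abstract}

\section{Introduction}

Maps close to the identity arise as one-step integrators, as period maps of
rapidly forced systems and as return maps near resonances. A basic step in
their study is to replace the map by an autonomous flow. In general this cannot
be done exactly, but Neishtadt~\cite{Nei} proved that in the analytic case the
error can be made exponentially small. In this paper we determine the size of
this error.

Let $D_0\subset\C^d$ be an arbitrary set. We use the maximum norm for vectors
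and supremum norms for functions. We write $B(x,r)$ for an open polydisc and
$D_r=\bigcup_{x\in D_0}B(x,r)$. Throughout the paper
\begin{equation}\label{Eq:hyp}
F=\id+g\ \text{ is analytic in }D_\delta,\qquad
\|g\|_{D_\delta}\le\epsilon,\qquad R=\delta/\epsilon .
\end{equation}
We call $F$ real if $D_0\subset\mathbb R^d$ and $F$ commutes with complex
conjugation. The flow of a vector field $Y$ is denoted by $\Phi_Y^t$. We refer
to the number $c$ in an error bound $e^{-cR}$ as the exponent.

Gelfreich and Vieiro~\cite{GV18} introduced the {\em interpolating vector fields}
\begin{equation}\label{Eq:Xn}
X_n=\sum_{k=1}^np_{nk}\bigl(F^k-F^{-k}\bigr),\qquad
p_{nk}=\frac{(-1)^{k+1}(n!)^2}{k(n+k)!(n-k)!}\,,
\end{equation}
written here for the unit time step. They proved that $X_n$ agrees with the
vector field given by averaging up to $O(\epsilon^{2n+1})$, and that the error
is exponentially small for a suitable $n\sim\epsilon^{-1}$. Later they used
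forward interpolation to obtain the uniform bound $3\epsilon e^{-R/(6e)}$ under
the assumption~\eqref{Eq:hyp} with $R\ge6e$, see \cite{GV24,GV26}. The
symplectic case is treated in~\cite{GVN}.

Two other approaches lead to exponential estimates. The first one is the
backward error analysis of integrators~\cite{BG,HL}. In that setting Moan
obtained exponents arbitrarily close to $2\pi/e$, see \cite[Theorem~1]{MN}. The
second one is Treschev's continuous averaging~\cite{Tre}, see also
\cite[Theorem~1]{TreICM}. It expresses the exponent through the imaginary time
for which the limit flow stays in the domain of analyticity. For a fixed family
of maps satisfying~\eqref{Eq:hyp} it gives every exponent smaller than $2\pi$,
and for particular families it gives more. Thus the role of the number $2\pi$
is known from Treschev's work. His constants depend on the family and on the
chosen exponent, and his vector field is not expressed through iterates of the
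map.

Our main result (Theorem~\ref{Thm:main}) reaches the exponent $2\pi$ itself,
uniformly in the map and with the exact prefactor. For every $F$
satisfying~\eqref{Eq:hyp} there is a vector field $Y$ such that
\begin{equation}\label{Eq:main}
\|Y\|\le2\epsilon,\qquad
\|\Phi^1_Y-F\|_{D_0}\le C_d\,\epsilon\,e^{-2\pi\delta/\epsilon},
\end{equation}
where $C_d$ depends on the dimension only. For $d\ge2$ the right-hand side
cannot be replaced by anything smaller than
$\frac1{48}\epsilon e^{-2\pi\delta/\epsilon}$ in the class of real maps and
real vector fields (Theorem~\ref{Thm:lower}).

The field $Y$ is smooth, and it is analytic if $F(D_0)\subset D_0$. For an
arbitrary $D_0$ we construct an analytic field $Z$ which
satisfies~\eqref{Eq:main} with $C_d$ replaced by $C_{d,\theta}R^\theta$ for any
$\theta>0$, and also by $CR^5$ with $C$ independent of $d$. We do not know
whether \eqref{Eq:main} holds with an analytic field for every $D_0$, or with a
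constant independent of $d$. In contrast to \cite{GV24,GV26}, we do not compute
numerical values of the constants.

We also find the accuracy of explicit vector fields. For
$n=\lfloor R/\sqrt2\rfloor$ the field~\eqref{Eq:Xn} satisfies
\[
\|\Phi^1_{X_n}-F\|_{D_0}\le C\epsilon R^8(1+\sqrt2)^{-2R}.
\]
The exponent $2\log(1+\sqrt2)\approx1.763$ should be compared with
$1/(6e)\approx0.061$. Under the assumption~\eqref{Eq:hyp} no choice of $n$
improves it (Theorem~\ref{Thm:Xn}). On the other hand, a Taylor truncation of
$X_n$ with respect to an auxiliary parameter attains the exponent $2\pi$
(Theorem~\ref{Thm:Taylor}).

Our construction replaces the polynomial through the iterates of $x$ by an
analytic curve $\gamma_x$ such that
\[
\gamma_x(0)=x,\qquad \gamma_x(t+1)=F(\gamma_x(t)),\qquad |\im t|<R-\mathrm{const},
\]
and we let $Z(x)=\gamma_x'(0)$. Solving difference equations with a cotangent
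kernel, and deducing exponential smallness from periodicity in a wide strip,
are known techniques; see Lazutkin~\cite{Laz} and Fruchard and
Sch\"afke~\cite{FS}. Two further arguments give the exact prefactor. First, the
curve can come close to the boundary of $D_\delta$ only if a component of $g$
has almost the largest possible modulus, and then the Schwarz--Pick lemma makes
this component almost constant. Second, the remaining error is small on average
along trajectories, so it can be reduced by a change of variables.

Section~\ref{Se:complex} contains the construction of $Z$. In
Section~\ref{Se:optimal} we prove~\eqref{Eq:main} and the lower bound.
Section~\ref{Se:explicit} deals with explicit vector fields and adiabatic
invariants.

In all proofs, lemmas and propositions we scale the phase space so that
$\epsilon=1$ and $\delta=R$. Theorems and corollaries are stated in the
original variables. The letter $C$ denotes absolute constants and $C_d$ denotes
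constants which depend on $d$ only. The number $R_0$ is a sufficiently large
absolute constant.

\section{Interpolation in complex time}\label{Se:complex}

\subsection{A summation operator}

We write $t=a+is$ and consider the strip $\Sigma=\{|a|\le\frac12\}$. Let
\[
K(t)=\tfrac12\cot\pi t+\tfrac i2\operatorname{sgn}s .
\]
This function is odd and equals $-i\sum_{j\ge1}e^{2\pi ijt}$ for $s>0$. Hence
its mean value in $a$ vanishes, and the Cauchy--Schwarz inequality and
Parseval's identity give
\[
\int_{-1/2}^{1/2}|K(a+is)|\,da\le\varkappa(s):=\bigl(e^{4\pi|s|}-1\bigr)^{-1/2}.
\]
We note that $\int_{\mathbb R}\varkappa=\frac12$ and
$\varkappa(s)=e^{-2\pi|s|}(1+\varkappa_1(s))$ with
$0\le\varkappa_1\in L^1(\mathbb R)$. For a bounded continuous function $u$ on
$\Sigma$ let $\langle u\rangle(s)=\int_{-1/2}^{1/2}u(a+is)\,da$ and define
\begin{align*}
\cP u(t)&=(a-\tfrac12)u(t)-\iint_\Sigma K(t-\zeta)u(\zeta)\,d^2\zeta,\\
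\cS u(t)&=i\int_0^s\langle u\rangle(r)\,dr+\cP u(t)-\cP u(0),
\end{align*}
where $d^2\zeta$ is the area element. The operators act on vectors
componentwise, and $\|\cP u\|\le\frac32\|u\|$.

\begin{lemma}\label{Le:S}
The function $\cS u$ is continuous, vanishes at $0$ and satisfies
\[
\cS u(\tfrac12+is)-\cS u(-\tfrac12+is)=u(-\tfrac12+is).
\]
It is analytic at those interior points of $\Sigma$ where $u$ is analytic.
Moreover,
\begin{equation}\label{Eq:speed}
|\cS u(t)-\cS u(t')|\le\Bigl|\int_{\im t'}^{\im t}\langle|u|\rangle\,dr\Bigr|+3\|u\| .
\end{equation}
If $u$ is constant, then $\cS u=tu$. If $\partial_su$ is bounded and
continuous, then
\begin{equation}\label{Eq:ds}
\partial_s\cS u=i\langle u\rangle+\cP\partial_su=(\partial_s\cS u)(0)+\cS\partial_su .
\end{equation}
\end{lemma}

\begin{proof}
The double integral is a convolution with an integrable kernel on the cylinder
$\C/\mathbb Z$. So it is continuous, periodic in $a$ and commutes with
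$\partial_s$. This gives all claims except analyticity. Let
$\mathcal D=\partial_a+i\partial_s$. Since $\frac12\cot\pi t$ is a fundamental
solution of $\mathcal D$ on the cylinder,
$\mathcal D(K*u)=u-\langle u\rangle$ in the sense of distributions.
Consequently $\mathcal D\cS u=(a-\frac12)\mathcal Du$ inside $\Sigma$, and
analyticity follows from Weyl's lemma.
\end{proof}

Let $T\ge1$ and $\Pi=\{t\in\Sigma:|s|\le T+1\}$. We will need norms on $\C^d$
which depend on $s$. A family of norms $|\cdot|_s=|\cdot|_{-s}$ is called
{\em admissible} if
\[
|v|_r\le|v|_s\le e^{s-r}|v|_r\qquad\text{for }0\le r\le s\le T+1 .
\]

\begin{lemma}\label{Le:linear}
There is an absolute constant $\alpha_0\in(0,\frac15]$ with the following
property. Let the norms $|\cdot|_s$ be admissible and let $\alpha$ be an even
continuous function with values in $[0,\alpha_0]$. Let $A$ be a continuous
matrix function on $\Sigma$ which vanishes outside $\Pi$ and satisfies
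$|A(t)v|_s\le\alpha(s)|v|_s$ on $\Pi$. For continuous $w:\Pi\to\C^d$ define
\[
\|w\|_W=\sup_{t\in\Pi}\frac{|w(t)|_s}{W(s)},\qquad
W(s)=\exp\Bigl(2\pi|s|+5\int_{|s|}^{T+1}\alpha\Bigr).
\]
Then $\|\cS(Aw)\|_W\le\frac9{10}\|w\|_W$. Moreover, if $w=\cS(Aw+q)$ on $\Pi$,
where $q$ is bounded and continuous on $\Sigma$ and vanishes for $|s|\le T$,
then
\begin{equation}\label{Eq:linear}
\|w\|_W\le Ce^{-2\pi T}\sup_\Sigma|q|_{T+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|w\|_W=1$, $u=Aw$ and $r=\im\zeta$. The function $\log W$ grows with
$|s|$ at a rate at least $2\pi-1$. Therefore
\[
|u(\zeta)|_s\le
\begin{cases}
\alpha_0W(s)\,e^{-(|s|-|r|)},&|r|\le|s|,\\[2pt]
\alpha(r)W(s)\exp\bigl(2\pi(|r|-|s|)-5\int_{|s|}^{|r|}\alpha\bigr),&|s|\le|r|\le T+1 .
\end{cases}
\]
We have $\varkappa(s-r)e^{2\pi(|r|-|s|)}\le1+\varkappa_1(s-r)$ and
$\int_{|s|}^{T+1}\alpha(r)\exp(-5\int_{|s|}^r\alpha)\,dr\le\frac15$. Taking
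both signs of $r$ into account, we get
\[
|\cP u(t)|_s\le(\tfrac25+C\alpha_0)W(s).
\]
The same bound holds for $|\cP u(0)|_s$, because $e^{|s|}W(0)\le W(s)$. The
first term of $\cS u$ is bounded by $\alpha_0W(s)$. Thus
$\|\cS u\|_W\le\frac45+C\alpha_0\le\frac9{10}$ if $\alpha_0$ is small.

Since $q$ vanishes for $|s|\le T$ and
$\int_{|r|\ge T}\varkappa(s-r)\,dr\le Ce^{-2\pi(T-|s|)}$, we have
\[
|\cS q(t)|_s\le|\cS q(t)|_{T+1}\le Ce^{-2\pi(T-|s|)}\sup|q|_{T+1}\qquad\text{on }\Pi .
\]
As $W(s)\ge e^{2\pi|s|}$, the first claim now implies~\eqref{Eq:linear}.
\end{proof}

We will also use a version of the Abel--Plana formula. Let $f$ be continuous on
the rectangle $|a|\le\frac12$, $|s|\le T$ and analytic inside it. Integrating
$\pi^2f(t)/\sin^2\pi t$ over the boundary we obtain
\begin{equation}\label{Eq:AP}
\Bigl|f'(0)-\frac\pi2\int_{-T}^T
\frac{f(\frac12+ir)-f(-\frac12+ir)}{\cosh^2\pi r}\,dr\Bigr|\le Ce^{-2\pi T}\max|f| .
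\end{equation}
The weight $\pi/(2\cosh^2\pi r)$ has integral $1$ over the real line.

\subsection{Interpolating curves}

We fix an integer $b\ge4+96/\alpha_0$ and a smooth function
$\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$. Let
\[
\chi_T(s)=\chi(|s|-T),\qquad \tau(s)=T+b-3-|s|,\qquad
U_T=\{x:\overline{B(x,T+b)}\subset D_R\}.
\]
Then $\tau\ge96/\alpha_0$ on $\Pi$. For $x\in U_T$ we consider the equation
\begin{equation}\label{Eq:gamma}
\gamma=x+\cS u,\qquad u=\chi_T\,g(\gamma)+(1-\chi_T)\,g(x),
\end{equation}
for a function $\gamma$ on $\Pi$. Outside $\Pi$ we set $u=g(x)$.

\begin{proposition}\label{Pro:curve}
Equation \eqref{Eq:gamma} has a unique continuous solution $\gamma_x$ such that
$|\gamma_x(t)-x|\le|s|+3$. It is analytic in $x\in U_T$, continuously
differentiable in $s$, and analytic in $t$ for $|a|<\frac12$, $|s|<T$. It
satisfies
\begin{equation}\label{Eq:diff}
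\gamma_x(\tfrac12+is)=F\bigl(\gamma_x(-\tfrac12+is)\bigr),\qquad|s|\le T .
\end{equation}
The vector field $Z_T(x)=\gamma_x'(0)$ is analytic in $U_T$, is real if $F$ is
real, and
\begin{equation}\label{Eq:ZT}
\|Z_T\|_{U_T}\le1+CTe^{-2\pi T},\qquad
\|Z_{T'}-Z_T\|_{U_{T'}}\le CT^5e^{-2\pi T}\quad\text{for }T'\ge T .
\end{equation}
\end{proposition}

\begin{proof}
Since $|u|\le1$, the inequality \eqref{Eq:speed} shows that the right-hand side
of \eqref{Eq:gamma} preserves the closed convex set of continuous functions
with $|\gamma(t)-x|\le|s|+3$. For $|z-x|\le|s|+3$ the Cauchy estimate gives
$\|Dg(z)\|\le1/\tau(s)$. We apply Lemma~\ref{Le:linear} with
\begin{equation}\label{Eq:plain}
|\cdot|_s=|\cdot|,\qquad\alpha=1/\tau,\qquad
W(s)=e^{2\pi|s|}\bigl(\tau(s)/\tau(T+1)\bigr)^5,
\end{equation}
and conclude that the right-hand side is a contraction. The Picard iterates
$\gamma_j$ with $\gamma_0\equiv x$ converge uniformly in $(x,t)$. By
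Lemma~\ref{Le:S} they have the stated analyticity properties, and so does the
limit. The same lemma gives~\eqref{Eq:diff}. By~\eqref{Eq:ds},
\[
\partial_s\gamma_{j+1}=i\langle u_j\rangle+
\cP\bigl[\chi_TDg(\gamma_j)\partial_s\gamma_j+\chi_T'\,(g(\gamma_j)-g(x))\bigr].
\]
The coefficients of this affine recursion converge uniformly and its linear
part has norm at most $\frac32\alpha_0<1$. Hence $\partial_s\gamma_j$ converges
uniformly. The claim about real maps holds because $\cS$ commutes with the
involution $u(t)\mapsto\overline{u(\bar t)}$.

The first bound in \eqref{Eq:ZT} follows from \eqref{Eq:diff} and
\eqref{Eq:AP} with $f=\gamma_x-x$. It is enough to prove the second one for
$T'\le T+1$, as the general case follows by summation. Let $\tilde\gamma$ be
the solution which corresponds to $T'$. Then $w=\tilde\gamma-\gamma_x$
satisfies $w=\cS(Aw+q)$ on $\Pi$ with
\[
A=\chi_T\int_0^1Dg(\gamma_x+\sigma w)\,d\sigma,\qquad
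q=(\chi_{T'}-\chi_T)\bigl(g(\tilde\gamma)-g(x)\bigr).
\]
By \eqref{Eq:linear} and \eqref{Eq:plain}, $|w|\le CT^5e^{-2\pi T}$ for
$|t|\le\frac12$. The Cauchy estimate for $w'(0)$ completes the proof.
\end{proof}

\subsection{The flow of the interpolating vector field}

We fix an integer $T_*$ such that $\|Z_T\|\le\frac32$ for $T\ge T_*$. The
failure of the curves $\gamma_x$ to be trajectories of $Z_T$ is measured by
\[
w_x(t)=-i\partial_s\gamma_x(t)-D_x\gamma_x(t)\,Z_T(x),\qquad
m(x)=\max_{|a|\le1/2}|w_x(a)| .
\]
Differentiating \eqref{Eq:gamma} in $x$ and in $s$, and using \eqref{Eq:ds}, we
get
\begin{equation}\label{Eq:w}
\begin{gathered}
w_x=\cS\bigl(\chi_TDg(\gamma_x)w_x+q_x\bigr),\\
q_x=-i\chi_T'\,\bigl(g(\gamma_x)-g(x)\bigr)-(1-\chi_T)Dg(x)Z_T(x).
\end{gathered}
\end{equation}
The function $q_x$ is bounded by $C$ and vanishes for $|s|\le T$. So
\eqref{Eq:linear} and \eqref{Eq:plain} imply
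\begin{equation}\label{Eq:wbound}
|w_x(t)|\le C\tau(s)^5e^{-2\pi(T-|s|)} .
\end{equation}

\begin{proposition}\label{Pro:flow}
Let $T\ge T_*$, $B(x,3)\subset U_T$ and $\Phi^\sigma=\Phi^\sigma_{Z_T}$. Then
\begin{equation}\label{Eq:flow}
|\Phi^1(x)-F(x)|\le2\int_0^1m(\Phi^\sigma x)\,d\sigma\le CT^5e^{-2\pi T}.
\end{equation}
\end{proposition}

\begin{proof}
For $|s|<T$ and a real $c$ with $|c-\sigma|<\frac12$ the chain rule gives
\begin{equation}\label{Eq:chain}
\frac d{d\sigma}\,\gamma_{\Phi^\sigma x}(c-\sigma+is)=-w_{\Phi^\sigma x}(c-\sigma+is).
\end{equation}
Let $y=\Phi^{1/2}x$ and $s=0$. We integrate over $[0,\frac12]$ with $c=0$ and
over $[\frac12,1]$ with $c=1$. This gives
\[
|\gamma_y(-\tfrac12)-x|+|\Phi^1x-\gamma_y(\tfrac12)|\le\int_0^1m(\Phi^\sigma x)\,d\sigma .
\]
Since $\gamma_y(\frac12)=F(\gamma_y(-\frac12))$ and $F$ is $2$-Lipschitz on
$B(x,5)$, the first inequality follows. The second one follows
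from~\eqref{Eq:wbound}.
\end{proof}

For $T=R-b-20$ we have $D_{20}\subset U_T$. We denote the corresponding vector
field by $Z$. The last two propositions give the following result.

\begin{theorem}\label{Thm:Z}
If \eqref{Eq:hyp} holds with $R\ge R_0$, then $Z$ is analytic in
$D_{20\epsilon}$, $\|Z\|\le\frac32\epsilon$ and
\[
\|\Phi^1_Z-F\|_{D_{17\epsilon}}\le C\epsilon R^5e^{-2\pi R}.
\]
\end{theorem}

\section{The optimal error bound}\label{Se:optimal}

In this section $T=R-b-20$, $\varrho=T+b=R-20$, $\Phi^\sigma=\Phi_Z^\sigma$ and
$E=\Phi^1-F$. In the lemmas we assume that $R\ge R_0$. The subscript $\ell$
denotes a component of a vector.

\subsection{A pointwise estimate}

Let $\phi$ be analytic in $B(y,r)$ with $|\phi|\le1$, and let
$|z-y|\le\kappa r$ with $\kappa<1$. The Schwarz--Pick lemma, applied on complex
lines, gives
\begin{gather}
|\phi(z)-\phi(y)|\le\frac{2\kappa}{1-\kappa}\bigl(1-|\phi(y)|\bigr),\qquad
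1-|\phi(z)|\ge\frac{1-\kappa}{1+\kappa}\bigl(1-|\phi(y)|\bigr),\label{Eq:SP}\\
|D\phi(z)v|\le2\bigl(1-|\phi(z)|\bigr)\max_j\frac{|v_j|}{r-|z_j-y_j|}\,.\label{Eq:SP2}
\end{gather}
For $y\in D_{20}$ we define
\[
\Delta_\ell(y)=\varrho\bigl(1-|g_\ell(y)|\bigr),\qquad
\Omega_\ell(y)=\max_{t\in\Pi,\ |s|\ge T}|g_\ell(\gamma_y(t))-g_\ell(y)| .
\]
Since $|\gamma_y(t)-y|\le\varrho-\tau(s)$, the first inequality in
\eqref{Eq:SP} implies
\begin{equation}\label{Eq:osc}
|g_\ell(\gamma_y(t))-g_\ell(y)|\le2\Delta_\ell(y)/\tau(s),\qquad t\in\Pi .
\end{equation}

\begin{lemma}\label{Le:point}
For $y\in D_{20}$ and $0<\theta\le1$,
\[
m(y)\le Ce^{480d/\theta}e^{-2\pi R}
\Bigl(1+\sum_{\ell=1}^d\Omega_\ell(y)\Bigl(\frac R{1+\Delta_\ell(y)}\Bigr)^{\theta}\Bigr).
\]
\end{lemma}

\begin{proof}
We write $\gamma=\gamma_y$ and $\Delta_\ell=\Delta_\ell(y)$. First we check that
\begin{equation}\label{Eq:room}
\varrho-|\gamma_\ell(t)-y_\ell|\ge\tfrac1{12}(\tau(s)+\Delta_\ell).
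\end{equation}
The left-hand side is at least $\tau(s)$. If $|s|\le\varrho/4$, then
$\tau\ge\varrho/2\ge\Delta_\ell/2$ and \eqref{Eq:room} holds. In this part of
$\Pi$ we also have $\chi_T=1$ and $|\gamma-y|\le\varrho/2$. So by \eqref{Eq:SP}
the function $u$ of \eqref{Eq:gamma} satisfies
$|u_\ell|\le1-\Delta_\ell/(3\varrho)$ there. For $|s|\ge\varrho/4$ the
inequality \eqref{Eq:speed} now gives
$|\gamma_\ell-y_\ell|\le|s|+3-\Delta_\ell/12$, which proves~\eqref{Eq:room}.

By \eqref{Eq:osc},
$1-|g_\ell(\gamma)|\le\min\{1,3\Delta_\ell/\tau\}\le4\Delta_\ell/(\tau+\Delta_\ell)$.
Together with \eqref{Eq:SP2} and \eqref{Eq:room} this yields
\[
|Dg_\ell(\gamma)v|\le\frac{96\Delta_\ell}{\tau+\Delta_\ell}\,
\max_j\frac{|v_j|}{\tau+\Delta_j}\,.
\]
Consequently $A=\chi_TDg(\gamma)$ satisfies $|A(t)v|_s\le\alpha(s)|v|_s$ with
\[
|v|_s=\max_\ell\frac{|v_\ell|}{(\tau(s)+\Delta_\ell)^\theta},\qquad
\alpha(s)=96\max_\ell\frac{\Delta_\ell\,\tau(s)^{\theta-1}}{(\tau(s)+\Delta_\ell)^{1+\theta}}\,.
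\]
These norms are admissible because $\tau\ge1$, and
$\alpha\le96/\tau\le\alpha_0$. The fraction in the definition of $\alpha$ is
the derivative of $\theta^{-1}(\tau/(\tau+\Delta_\ell))^\theta$ with respect to
$\tau$. Hence $\int_0^{T+1}\alpha\le96d/\theta$ and $W(0)\le e^{480d/\theta}$.

We apply \eqref{Eq:linear} to the equation \eqref{Eq:w}. By \eqref{Eq:SP2} the
$\ell$-th component of $q_y$ is bounded by
$C\Omega_\ell(y)+C\Delta_\ell/\varrho^2$. Since $|v|\le(2R)^\theta|v|_0$, we get
\[
m(y)\le Ce^{480d/\theta}e^{-2\pi T}R^\theta
\max_\ell\frac{\Omega_\ell(y)+\Delta_\ell/\varrho^2}{(1+\Delta_\ell)^\theta}\,.
\]
The lemma follows because $R^\theta\Delta_\ell/\varrho^2\le C$.
\end{proof}

Since $\Omega_\ell\le2$, the lemma and \eqref{Eq:flow} improve the prefactor in
Theorem~\ref{Thm:Z}.

\begin{corollary}
For $R\ge R_0$ and every $\theta>0$ we have
$\|\Phi_Z^1-F\|_{D_0}\le C_{d,\theta}\,\epsilon R^\theta e^{-2\pi R}$.
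\end{corollary}

\subsection{Averaging the error along trajectories}

The bound of Lemma~\ref{Le:point} is weak only if $\Delta_\ell$ is small and
$\Omega_\ell$ is not. The next lemma shows that this happens rarely along a
trajectory.

\begin{lemma}\label{Le:sum}
Let $L\le R/4$ and $x_k=F^k(x_0)\in D_{11}$ for $0\le k<L$. Then
\[
\sum_{k=0}^{L-1}|E(x_k)|\le C_dRe^{-2\pi R}.
\]
\end{lemma}

\begin{proof}
We fix $\sigma\in[0,1]$ and an index $\ell$. For $0\le k\le L$ let
$y_k=\Phi^\sigma(x_k)\in D_{14}$, and set
\[
\lambda=\frac{1+\Delta_\ell(y_0)}R\in[R^{-1},1],\qquad
g_\ell(y_0)=|g_\ell(y_0)|\,v,\quad|v|=1 .
\]
All points $x_k$ and $y_k$ lie in $B(y_0,\varrho/2)$. So \eqref{Eq:SP} gives
\begin{equation}\label{Eq:compar}
\tfrac13\Delta_\ell(y_0)\le\Delta_\ell(y_k)\le3\Delta_\ell(y_0),\qquad
|g_\ell(x_k)-v|+|g_\ell(y_k)-v|\le C\lambda .
\end{equation}
We will prove that
\begin{equation}\label{Eq:goal}
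\sum_{k<L}\Omega_\ell(y_k)\le CR\lambda^{3/8}.
\end{equation}
Then Lemma~\ref{Le:point} with $\theta=3/8$ and \eqref{Eq:compar} imply
$\sum_{k<L}m(y_k)\le C_dRe^{-2\pi R}$. Integrating over $\sigma$ and using
\eqref{Eq:flow} we obtain the lemma.

Let $s_1=T-1-\log(1/\lambda)\in(0,T)$. We choose a sign and set
$t_1=-\frac12\pm is_1$ and $z_k=\gamma_{y_k}(t_1)$. These points almost form a
trajectory of $F$. Indeed, \eqref{Eq:diff}, \eqref{Eq:chain} with $c=\frac12$
and \eqref{Eq:wbound} give
\[
|F(z_k)-\gamma_{\Phi^1y_k}(t_1)|\le C\tau(s_1)^5\lambda^{2\pi}\le C\lambda .
\]
The Cauchy estimates give $\|DZ\|\le C$ and $\|D_y\gamma_y\|\le CR$ on
$D_{19}$. Since $\Phi^1y_k=\Phi^\sigma(\Phi^1x_k)$ and
$y_{k+1}=\Phi^\sigma(Fx_k)$, Theorem~\ref{Thm:Z} implies
\[
|\gamma_{\Phi^1y_k}(t_1)-z_{k+1}|\le CR^6e^{-2\pi R}\le C\lambda .
\]
Summing over $k$ we obtain
\begin{equation}\label{Eq:tele}
\Bigl|\sum_{k<L}g(z_k)-(z_L-z_0)\Bigr|\le CR\lambda .
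\end{equation}

Next we estimate $z_L-z_0$. By \eqref{Eq:osc} and \eqref{Eq:compar},
\[
|g_\ell(\gamma_{y_k}(t))-v|\le C\min\{1,R\lambda/\tau\}\le C(R\lambda/\tau)^{3/4}.
\]
Applying \eqref{Eq:speed} to $u_\ell-v$ and using $\cS v=tv$, we get
$|(z_k-y_k)_\ell-t_1v|\le CR\lambda^{3/4}$. Since $R\lambda\ge1$, the bounds
\eqref{Eq:compar} and $|y_k-x_k|\le2$ also give
$|(y_L-y_0)_\ell-Lv|\le CR\lambda$. Hence
$|(z_L-z_0)_\ell-Lv|\le CR\lambda^{3/4}$, and \eqref{Eq:tele} implies
\begin{equation}\label{Eq:Hk}
\sum_{k<L}\eta_k\le CR\lambda^{3/4},\qquad\text{where}\quad
\eta_k=1-\operatorname{Re}\bigl(\bar v\,g_\ell(z_k)\bigr).
\end{equation}
We note that $\eta_k\ge1-|g_\ell(z_k)|\ge0$ and $|g_\ell(z_k)-v|^2\le2\eta_k$.

Finally, let $t\in\Pi$ and $\pm s\ge T$. By \eqref{Eq:speed},
$|\gamma_{y_k}(t)-z_k|\le|s|-s_1+3\le\tau(s_1)-1$. The polydisc
$B(z_k,\tau(s_1))$ is contained in $B(y_k,\varrho)$, so \eqref{Eq:SP} gives
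\[
|g_\ell(\gamma_{y_k}(t))-g_\ell(z_k)|\le2\tau(s_1)\eta_k\le C\lambda^{-1/4}\eta_k .
\]
Consequently
\[
|g_\ell(\gamma_{y_k}(t))-g_\ell(y_k)|\le C\lambda^{-1/4}\eta_k+\sqrt{2\eta_k}+C\lambda .
\]
By \eqref{Eq:Hk} and the Cauchy--Schwarz inequality, the sum of the right-hand
sides over $k<L$ is at most $CR\lambda^{3/8}$. Adding the estimates for the two
signs we get~\eqref{Eq:goal}.
\end{proof}

\begin{theorem}\label{Thm:main}
For every $d$ there is a constant $C_d$ with the following property. Let
$\epsilon,\delta>0$, $D_0\subset\C^d$, and let $F$ satisfy~\eqref{Eq:hyp}. Then
there is a $C^\infty$ vector field $Y$ on $D_{3\epsilon}$ such that
$\|Y\|\le2\epsilon$ and
\[
\|\Phi_Y^1-F\|_{D_0}\le C_d\,\epsilon\,e^{-2\pi\delta/\epsilon}.
\]
If $F$ is real, then $Y$ is real. If $F^k(x_0)\in D_0$ for $0\le k\le R/5$,
then $Y$ is analytic in $B(x_0,3\epsilon)$. In particular, $Y$ is analytic if
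$F(D_0)\subset D_0$.
\end{theorem}

\begin{proof}
If $R$ is bounded by a constant depending on $d$, we can take $Y=0$. So we
assume that $R$ is large and let $N=\lfloor R/5\rfloor$.

We take a smooth function $\beta:\C^d\to[0,1]$ with support in $D_{11}$ such
that $\beta=1$ on $D_{10}$ and $\|D\beta\|\le C_d$. In the real case we choose
it invariant under conjugation. Define
\[
\beta_k(x)=\prod_{j=0}^k\beta(F^jx),\qquad
e_k(x)=\bigl(DF^{k+1}(x)\bigr)^{-1}E(F^kx),\qquad
\psi=\sum_{k=0}^{N-1}\frac{N-k}N\,\beta_ke_k .
\]
Here $\beta_k$ and $\beta_ke_k$ are set to zero if one of the points
$x,\dots,F^kx$ is outside $D_{11}$. Thus $\psi$ is smooth on $\C^d$.

On $D_{12}$ we have $\|Dg\|\le2/R$ and $\|D^2g\|\le C/R^2$. Hence, for
$j\le k+1\le N+1$, the matrices $(DF^j)^{\pm1}$ and their first derivatives are
bounded by $C$ on the support of $\beta_k$. Then $\|D\beta_k\|\le C_dR$, and
Theorem~\ref{Thm:Z} and the Cauchy estimate imply
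\[
\|E\|_{C^1(D_{12})}+\|\psi\|_{C^1}\le C_dR^7e^{-2\pi R}\le\tfrac1{10}.
\]
So $h=\id-\psi$ is a diffeomorphism of $\C^d$ and its inverse is
$\frac{10}9$-Lipschitz. We define
\[
Y=(Dh)^{-1}\,Z\circ h .
\]
Then $\|Y\|\le2$ and $\Phi_Y^1=h^{-1}\circ\Phi^1\circ h$ on $D_0$.

Let $x\in D_0$. For $k\ge1$ we have $\beta_k(x)=\beta_{k-1}(Fx)$ and
$DF(x)e_k(x)=e_{k-1}(Fx)$. Therefore
\[
E(x)-DF(x)\psi(x)+\psi(Fx)=\frac1N\,DF(x)\sum_{k=1}^N\beta_k(x)e_k(x).
\]
Only the initial segment of the trajectory which lies in $D_{11}$ contributes
to the sum. By Lemma~\ref{Le:sum} the right-hand side is bounded by
$C_de^{-2\pi R}$. By Taylor's formula the left-hand side differs from
\[
\Phi^1(h(x))-h(F(x))=(F+E)(x-\psi(x))-F(x)+\psi(Fx)
\]
by at most $C_dR^{14}e^{-4\pi R}$. Applying $h^{-1}$ we obtain the desired
estimate.

Suppose that $F^k(x_0)\in D_0$ for $k\le N$ and $|x-x_0|<3$. Then
$|F^kx-F^kx_0|\le3(1+2/R)^k<5$ for these $k$. Thus all $\beta_k$ equal $1$ on
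$B(x_0,3)$, and $\psi$ and $Y$ are analytic there.
\end{proof}

\subsection{A lower bound}

The area-preserving map
\begin{equation}\label{Eq:example}
F(x,y)=\bigl(x+\epsilon,\ y+\epsilon\eta\sin(2\pi x/\epsilon)\bigr),\qquad
\eta=1/\cosh(2\pi\delta/\epsilon),
\end{equation}
satisfies \eqref{Eq:hyp} with the invariant set $D_0=\mathbb R^2$.

\begin{theorem}\label{Thm:lower}
Let $F$ be given by \eqref{Eq:example} and let $M\ge1$. Every locally Lipschitz
vector field $Y$ on $\mathbb R^2$ with $\|Y\|\le M\epsilon$ satisfies
\[
\|\Phi^1_Y-F\|_{\mathbb R^2}\ge\frac{\epsilon}{24M}\,e^{-2\pi\delta/\epsilon}.
\]
\end{theorem}

\begin{proof}
Suppose the contrary. Since $\eta\ge e^{-2\pi R}$, the error is less than
$\eta/(24M)$. Let $p=(\frac14,0)$. By continuity there is $\sigma\in(0,1)$ such
that the first coordinate of $p'=\Phi_Y^\sigma(p)$ equals $\frac34$. Let $d_k$
be the second coordinate of $\Phi_Y^k(p)-\Phi_Y^k(p')$. Since
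$\Phi_Y^k(p')=\Phi_Y^\sigma(\Phi_Y^kp)$, we have $|d_k|\le M$ for all $k$.

On the other hand, let $k\le k_0=\lfloor4M/\eta\rfloor$. The first coordinates
of $\Phi_Y^k(p)$ and $\Phi_Y^k(p')$ are within $\frac16$ of $k+\frac14$ and
$k+\frac34$ respectively. So the sine in \eqref{Eq:example} is at least
$\frac12$ at the first point and at most $-\frac12$ at the second one. Hence
$d_{k+1}-d_k\ge\frac{11}{12}\eta$. As $k_0\eta\ge3M$, we get $d_{k_0}-d_0>2M$,
a contradiction.
\end{proof}

For $d>2$ we add coordinates on which $F$ acts as the identity, and the proof
is unchanged. Thus Theorem~\ref{Thm:main} is optimal up to the constant in
every dimension $d\ge2$.

\section{Explicit vector fields}\label{Se:explicit}

\subsection{Lagrange interpolating vector fields}

If $B(z,3)\subset D_R$, the contraction principle shows that $z$ has a unique
preimage under $F$. It depends analytically on $z$ and lies within distance $1$
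of $z$. This defines the negative iterates in~\eqref{Eq:Xn}. For $\rho>n$ let
\[
\Lambda_n(\rho)=\prod_{k=1}^n\frac{k^2}{\rho^2-k^2}\,.
\]
The factors increase with $k$. The integral
\[
\int_0^\nu\log\frac{y^2}{1-y^2}\,dy=\nu\log\frac{\nu^2}{1-\nu^2}-\log\frac{1+\nu}{1-\nu}
\]
takes its minimal value $-2\log(1+\sqrt2)$ at $\nu=1/\sqrt2$. Comparing sums
with integrals we get
\begin{gather}
\Lambda_n(\rho)\ge(1+\sqrt2)^{-2\rho},\qquad
\Lambda_{\lfloor R/\sqrt2\rfloor}(R)\le CR^2(1+\sqrt2)^{-2R}\quad(R\ge R_0),\label{Eq:L1}\\
0\le-\frac d{d\rho}\log\Lambda_n(\rho)\le\log\frac{\rho+n+1}{\rho-n-1}\qquad(\rho>n+1).\label{Eq:L2}
\end{gather}

\begin{theorem}\label{Thm:Xn}
If \eqref{Eq:hyp} holds with $R\ge R_0$ and $1\le n\le R/\sqrt2$, then
\begin{equation}\label{Eq:XnZ}
\|X_n-Z\|_{D_{5\epsilon}}+\|\Phi^1_{X_n}-F\|_{D_0}\le C\epsilon\,\Lambda_n(R-3\log R).
\end{equation}
For $n=\lfloor R/\sqrt2\rfloor$ the right-hand side is at most
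$C\epsilon R^8(1+\sqrt2)^{-2R}$. Conversely, there is a map satisfying
\eqref{Eq:hyp} with $D_0=\{0\}\subset\C^2$ such that, for every $1\le n<R$,
\[
|\Phi^1_{X_n}(0)-F(0)|=\frac{\epsilon\,\Lambda_n(R+1)}{(R+1)^2}
\ge\frac{\epsilon\,(1+\sqrt2)^{-2R-2}}{(R+1)^2}\,.
\]
\end{theorem}

\begin{proof}
Let $v_n(\Gamma)=\sum_{k=1}^np_{nk}(\Gamma(k)-\Gamma(-k))$. This is the
derivative at $0$ of the polynomial which interpolates a function $\Gamma$ at
the nodes $-n,\dots,n$, see~\cite{GV18}. If $\Gamma$ is analytic for
$|t|\le\rho$ and $\rho>n$, Hermite's remainder formula gives (cf.~\cite{MN})
\begin{equation}\label{Eq:Hermite}
|\Gamma'(0)-v_n(\Gamma)|=
\frac{(n!)^2}{2\pi}\Bigl|\oint_{|t|=\rho}\frac{\Gamma(t)\,dt}{t^2\prod_{k=1}^n(t^2-k^2)}\Bigr|
\le\frac{\Lambda_n(\rho)}\rho\max_{|t|=\rho}|\Gamma| .
\end{equation}

We fix $x\in D_5$ and consider integers $T$ between $T_0=\lceil2\log R\rceil$
and $T_1=\lfloor0.285R\rfloor$. Let $\rho_T=R-T-b-10\ge0.714R$. Then
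$B(x,\rho_T+5)\subset U_T$, and $\|Z_T\|\le1+1/R$ by~\eqref{Eq:ZT}. Hence the
trajectory $\Gamma_T(t)=\Phi^t_{Z_T}(x)$ is analytic for complex
$|t|\le\rho_T$ and satisfies $|\Gamma_T(t)-x|\le|t|+1$. For $|z-x|\le|t|+1$ we
have $\|DZ_T(z)\|\le2/(\rho_T+4-|t|)$. Gronwall's inequality along rays and
\eqref{Eq:ZT} give
\[
|\Gamma_{T+1}(t)-\Gamma_T(t)|\le CR^8e^{-2\pi T},\qquad|t|\le\rho_{T+1}.
\]
We apply \eqref{Eq:Hermite} to $\Gamma_{T_0}-x$ and to each of these
differences. Since $n+1\le0.708R$, the right-hand side of \eqref{Eq:L2} is less
than $6$ for $\rho\ge0.714R$. As $6<2\pi$, we obtain
\[
|Z_{T_1}(x)-v_n(\Gamma_{T_1})|\le\Lambda_n(\rho_{T_0})
\Bigl(2+CR^7\sum_{T\ge T_0}e^{-2\pi T+6(T-T_0)}\Bigr)\le C\Lambda_n(R-3\log R).
\]

By Proposition~\ref{Pro:flow},
$|\Gamma_{T_1}(k+1)-F(\Gamma_{T_1}(k))|\le CR^5e^{-2\pi T_1}$ for $-n\le k<n$.
The maps $F^{\pm1}$ are $(1+C/R)$-Lipschitz on $B(x,0.8R)$. So
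$|\Gamma_{T_1}(k)-F^k(x)|\le CR^6e^{-2\pi T_1}$ for $|k|\le n$. Using
$|p_{nk}|\le1$ and \eqref{Eq:ZT} we get
\[
|X_n(x)-v_n(\Gamma_{T_1})|+|Z_{T_1}(x)-Z(x)|\le CR^7e^{-2\pi T_1}\le C\Lambda_n(R).
\]
The last step uses \eqref{Eq:L1} and $2\pi\cdot0.285>1.79>2\log(1+\sqrt2)$.
This proves the bound for $X_n-Z$.

For $\rho\ge R-3\log R$ the right-hand side of \eqref{Eq:L2} is less than $2$,
so $\Lambda_n(R-3\log R)\le R^6\Lambda_n(R)$. With \eqref{Eq:L1} this gives the
claim for $n=\lfloor R/\sqrt2\rfloor$. As $\log\Lambda_n$ is convex in $n$, the
numbers $\Lambda_n(R-3\log R)$ are uniformly small in our range of $n$. Thus
$\|X_n\|_{D_5}\le2$, and the bound for the time-one map follows from Gronwall's
inequality and Theorem~\ref{Thm:Z}.

For the converse take $F(x,y)=(x+1,y+P'(x))$ with $P(x)=(R+1-x)^{-1}$. Then
$|P'|\le1$ for $|x|<R$ and
\[
X_n(x,y)=\Bigl(1,\ \sum_{k=1}^np_{nk}\sum_{j=-k}^{k-1}P'(x+j)\Bigr).
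\]
Integrating over $0\le x\le1$ we get
$\Phi^1_{X_n}(0)-F(0)=(0,\,v_n(P)-P'(0))$. The interpolation error for $P$
equals $P(x)\prod_{|k|\le n}\frac{x-k}{R+1-k}$. Its derivative at $0$ has
modulus $(R+1)^{-2}\Lambda_n(R+1)$, and \eqref{Eq:L1} completes the proof.
\end{proof}

For a fixed $n$ and $R\to\infty$ the right-hand side of \eqref{Eq:XnZ} is
asymptotic to $C\epsilon(n!)^2(\epsilon/\delta)^{2n}$. This is the estimate
$O(\epsilon^{2n+1})$ of \cite{GV18}, with the dependence on $n$ made explicit.

\subsection{Truncation of the formal vector field}

Following \cite{GV24}, we include $F$ in the family $F_\mu=\id+\mu g$. There is
a unique formal vector field $\sum_{k\ge1}\mu^kc_k$ whose time-one map is
$F_\mu$. For $k\le2n$, the field $c_k$ is the coefficient of $\mu^k$ in the
field \eqref{Eq:Xn} computed for $F_\mu$, see \cite[Theorem~1]{GV26}.

\begin{theorem}\label{Thm:Taylor}
If \eqref{Eq:hyp} holds, then
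$\|c_k\|_{D_0}\le C\epsilon\,(k+4)!\,(2\pi R)^{1-k}$ for all $k\ge1$. If
$R\ge R_0$ and $N=\lfloor2\pi R\rfloor$, then $\widehat X=c_1+\dots+c_N$
satisfies
\[
\|\widehat X-Z\|_{D_{5\epsilon}}+\|\Phi^1_{\widehat X}-F\|_{D_0}\le C\epsilon R^7e^{-2\pi R}.
\]
\end{theorem}

\begin{proof}
Let $B(x,r)\subset D_R$. For integers $j\ge j_0=T_*+b+3$ let $Z^{(j)}(\mu)$ be
the field $Z_{j-b-3}$ constructed for $F_\mu$. The Picard iterates for
\eqref{Eq:gamma} commute with scaling and are analytic in $\mu$. Scaling the
phase space by $r/j$, we see that $Z^{(j)}(\mu)$ is defined near $x$ and
analytic for $|\mu|\le r/j$. It vanishes at $\mu=0$. Let $V_{j_0}=Z^{(j_0)}$
and $V_j=Z^{(j)}-Z^{(j-1)}$ for $j>j_0$. By \eqref{Eq:ZT} and \eqref{Eq:flow},
at the point $x$ we have
\[
|V_j(\mu)|+|\Phi^1_{Z^{(j)}(\mu)}-F_\mu|\le C\,\frac rj\,j^5e^{-2\pi j},\qquad|\mu|\le r/j .
\]
So the coefficient of $\mu^k$ in $V_j$ satisfies
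\begin{equation}\label{Eq:Vjk}
|V_{jk}|\le Cj^5e^{-2\pi j}(j/r)^{k-1}.
\end{equation}
Thus each Taylor coefficient of $Z^{(j)}$ converges as $j\to\infty$, locally
uniformly in $x$. Each Taylor coefficient of $\Phi^1_{Z^{(j)}}$ is a
differential polynomial in these coefficients, and it converges to the
corresponding coefficient of $F_\mu$. By uniqueness of the formal vector field,
$c_k=\sum_jV_{jk}$. Since $\sum_jj^pe^{-2\pi j}\le Cp!\,(2\pi)^{-p}$, the first
claim follows from \eqref{Eq:Vjk} with $r=R$.

Now let $x\in D_5$, $r=R-5$ and $J=\lfloor r\rfloor-1$. By \eqref{Eq:ZT},
$|Z^{(J)}(1)-Z|\le CR^5e^{-2\pi R}$ at $x$. Moreover,
\[
\widehat X-Z^{(J)}(1)=\sum_{j>J}\sum_{k\le N}V_{jk}-\sum_{j\le J}\sum_{k>N}V_{jk}.
\]
By \eqref{Eq:Vjk} both inner sums are bounded by $CRj^5e^{-2\pi j}(j/r)^N$.
Stirling's formula shows that the total is at most
$CR\,(N+5)!\,(2\pi r)^{-N}\le CR^7e^{-2\pi R}$. The bound for the time-one map
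follows from Gronwall's inequality and Theorem~\ref{Thm:Z}.
\end{proof}

\subsection{Adiabatic invariants}

Let $d$ be even, let $\omega$ be the standard symplectic form, and let
$\nu=\frac12\omega(x,dx)$. Suppose that $F$ is exact symplectic, that is,
$F^*\nu-\nu=dS$ with $S$ analytic in $D_\delta$. Using the curves $\gamma_x$
which define $Z$, we set
\[
H(x)=\frac\pi2\int_{-T}^T\frac{S(z_r)-\frac12\omega(x,g(z_r))}{\cosh^2\pi r}\,dr,
\qquad z_r=\gamma_x(-\tfrac12+ir).
\]
This is an analogue, in complex time, of the formula of Skeel et al.\ for the
modified energy discussed in~\cite{MN}. We define the Hamiltonian vector field
$X_H$ by $\omega(X_H,\cdot)=dH$.

\begin{corollary}
If $F$ is exact symplectic and \eqref{Eq:hyp} holds with $R$ large enough in
terms of $d$, then
\[
\|\Phi^1_{X_H}-F\|_{D_0}\le C_d\,\epsilon R^5e^{-2\pi R},\qquad
\|H\circ F-H\|_{D_0}\le C_d\,\epsilon^2R^5e^{-2\pi R}.
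\]
\end{corollary}

\begin{proof}
Let $\xi=\gamma_x(t)-x$. The pullback of $\nu$ by the map
$x\mapsto\gamma_x(t)$ equals $\nu+\frac12d[\omega(x,\xi)]+\Theta(t)$, where
\[
\Theta(t)=\omega(\xi,dx)+\tfrac12\omega(\xi,d\xi).
\]
On $D_{19}$ we have $|\Theta|\le C_dR^2$ and $\Theta'(0)=\omega(Z,\cdot)$. By
\eqref{Eq:diff},
\[
\Theta(\tfrac12+ir)-\Theta(-\tfrac12+ir)=d\bigl[S(z_r)-\tfrac12\omega(x,g(z_r))\bigr].
\]
So \eqref{Eq:AP} with $f=\Theta$ gives
$\|Z-X_H\|_{D_{19}}\le C_dR^2e^{-2\pi R}$. The first bound follows from
Theorem~\ref{Thm:Z} and Gronwall's inequality. The second one follows because
the flow of $X_H$ preserves $H$ and $|dH|\le C_d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
Benettin, G., and Giorgilli, A.;
{\em On the Hamiltonian interpolation of near-to-the-identity symplectic
mappings with application to symplectic integration algorithms}.
J. Stat. Phys. 74 (1994), 1117--1143.

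\bibitem{FS}
Fruchard, A., and Sch\"afke, R.;
{\em Analytic solutions of difference equations with small step size}.
J. Difference Equ. Appl. 7 (2001), 651--684.

\bibitem{GV18}
Gelfreich, V., and Vieiro, A.;
{\em Interpolating vector fields for near identity maps and averaging}.
Nonlinearity 31 (2018), 4263--4289; arXiv:1711.01983.

\bibitem{GV24}
Gelfreich, V., and Vieiro, A.;
{\em On exponentially accurate approximation of a near the identity map by an
autonomous flow}. arXiv:2411.03188 (2024).

\bibitem{GVN}
Gelfreich, V., and Vieiro, A.;
{\em Nekhoroshev theory and discrete averaging}. arXiv:2411.02190 (2024).

\bibitem{GV26}
Gelfreich, V., and Vieiro, A.;
{\em Discrete averaging for discrete time dynamical systems}.
arXiv:2603.10737 (2026).

\bibitem{HL}
Hairer, E., and Lubich, Ch.;
{\em The life-span of backward error analysis for numerical integrators}.
Numer. Math. 76 (1997), 441--462.

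\bibitem{Laz}
Lazutkin, V.F.;
{\em Splitting of separatrices for the Chirikov standard map}.
J. Math. Sci. 128 (2005), 2687--2705 (Russian original 1984).

\bibitem{MN}
Moan, P.C., and Niesen, J.;
{\em On an asymptotic method for computing the modified energy for symplectic
methods}. Discrete Contin. Dyn. Syst. 34 (2014), 1105--1120; arXiv:1304.0673.

\bibitem{Nei}
Neishtadt, A.I.;
{\em The separation of motions in systems with rapidly rotating phase}.
J. Appl. Math. Mech. 48 (1984), 133--139.

\bibitem{Tre}
Treschev, D.V.;
{\em The method of continuous averaging in the problem of separation of fast
and slow motions}. Regul. Chaotic Dyn. 2, no.~3--4 (1997), 9--20.

\bibitem{TreICM}
Treschev, D.V.;
{\em Continuous averaging in dynamical systems}.
Proceedings of the ICM, Beijing 2002, vol.~3, 383--394; arXiv:math/0304459.

\end{thebibliography}

\end{document}
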